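# A short proof that the four commutative factorization categories agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysenko proved that four constructions of the commutative factorization category of a symmetric monoidal DG category agree. We give a short proof. Each of the two comparison functors goes from a finite colimit to a finite limit, so it has a finite matrix of functors. If the entries of such a matrix have adjoints, so does the functor. Over each stratum of $X^I$, both matrices collapse to a single invertible entry. The proof treats D-modules and constructible sheaves alike, and it removes the hypotheses of unitality and compact generation.

## 1. Introduction

Let $X$ be a smooth projective connected curve over an algebraically closed field. Let $\mathrm{Shv}$ denote D-modules or one of the constructible sheaf theories of [GL]. Let $\mathrm{DGCat}$ be the category of presentable DG categories and continuous functors. All categories are $\infty$-categories.

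Let $C$ be a non-unital cocommutative coalgebra in $\mathrm{DGCat}$ whose comultiplication $\mathrm{com}\colon C\to C\otimes C$ has a left adjoint $m$. Passing to left adjoints makes $C$ a non-unital commutative algebra. Four sheaves of categories on the Ran space of $X$ are attached to $C$:

- $\mathrm{Fact}(C)$, from Gaitsgory–Lysenko [GL, §8.1];
- $\overline{\mathrm{Fact}}(C)$, from Raskin [R, §6];
- their coalgebra versions $\mathrm{Fact}^{co}(C)$ and $\overline{\mathrm{Fact}}^{co}(C)$, from Lysenko [L, §§3, 5].

We recall the definitions in §2.

**Theorem.** *For every such $C$, the canonical functors*
$$\overline{\mathrm{Fact}}^{co}(C)\xrightarrow{\ \zeta^{co}\ }\mathrm{Fact}^{co}(C)\simeq\mathrm{Fact}(C)\xrightarrow{\ \zeta\ }\overline{\mathrm{Fact}}(C)$$
*are equivalences. The middle one is obtained by passing to adjoints.*

### Previous results

Lysenko [L, Theorem 5.1.11] proved this when, in addition, $C$ is compactly generated and has a counit admitting a left adjoint. The constructions do not involve the unit or counit, so his theorem is a special case of the one above. I know of no other proof. His argument has four parts.

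1. The limit defining $\overline{\mathrm{Fact}}(C)$ over $X^I$ commutes with tensor products and is dualizable. For D-modules this is due to Raskin [R, Lemma 6.18.1]. Lysenko proves it in general by induction and an analysis of glued categories [L, Appendix D]. It implies that $\overline{\mathrm{Fact}}(C)$ factorizes.
2. Over $X^I$, the category $\mathrm{Fact}(C)$ is generated by universally locally acyclic (ULA) objects, and $\zeta$ preserves them. This gives $\zeta$ a linear right adjoint [L, §2.6, §4, Appendix B].
3. A second induction, using factorization and Zariski descent, shows that $\zeta$ is an equivalence.
4. Duality, which again rests on part 1, gives the statement for $\zeta^{co}$.

### What is new

We construct the adjoints of both comparison functors directly from their matrices (Lemma 1). We compute all four categories over a stratum by a single Kan extension argument (Lemma 3). The proof uses no ULA objects, compact objects, dualizability, factorization, descent or induction on $|I|$. It needs fewer hypotheses and gives formulas for the inverse functors. Part 1 above, previously the main technical input, becomes a corollary (§4).

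Two ideas are kept from the earlier work. The first is that a linear functor with a linear adjoint can be tested for invertibility on strata [R, B.8.1]. The second is that exact functors commute with the finite limits involved, which Lysenko uses in part 2. The formula for the adjoint of a functor into a limit of $\infty$-categories is in Horev–Yanovski [HY, Theorem B]; we use it in a 2-category and its three duals. For matrices of functors in a related setting, see [CDW].

## 2. Definitions

Fix a nonempty finite set $I$ and put $A=(\mathrm{Shv}(X^I),\otimes^!)$.

### Module categories

Let $\mathcal K$ be the 2-category of $A$-modules in $\mathrm{DGCat}$. Thus $\mathcal K(M,N)$ is the category of continuous $A$-linear functors. These categories are stable, composition is exact in each variable, and
$$\mathcal K(D,\lim N_t)=\lim\mathcal K(D,N_t),\qquad \mathcal K(\operatorname{colim}M_s,D)=\lim\mathcal K(M_s,D).$$
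See [GR, Chapter 1]. Unless stated otherwise, an *adjoint* is an adjoint in $\mathcal K$. In particular it is continuous and $A$-linear.

We use only the following standard facts about sheaves. For an embedding $\iota$ between locally closed subschemes of $X^I$, the functors $\iota_*$ and $\iota^!$ lie in $\mathcal K$, satisfy base change, and satisfy $\iota^!\iota_*\simeq\mathrm{id}$. For a closed embedding $i$ we have $i_*\dashv i^!$, and for an open embedding $j$ we have $j^!\dashv j_*$. If $i$ and $j$ are complementary, there is an exact triangle $i_*i^!\to\mathrm{id}\to j_*j^!$.

For $\iota\colon Y\to X^I$ put $e_Y=\iota_*\omega_Y\in A$. Then $\mathrm{Shv}(Y)$ is a retract of the $A$-module $A$, with projector $\iota_*\iota^!=e_Y\otimes^!-$.

### Partitions

Let $P$ be the poset of partitions of $I$, where $p\le q$ means that $p$ refines $q$. We identify a partition with its set of blocks. For $p\le q$, the surjection $p\to q$ gives an adjunction in $\mathrm{DGCat}$,
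$$m\colon C^{\otimes p}\rightleftarrows C^{\otimes q}\colon\mathrm{com}.$$

For $x\in X^I$ let $\pi(x)\in P$ record which coordinates of $x$ are equal. Put
$$Z_q=\{\pi\ge q\}=X^q,\qquad U_p=\{\pi\le p\},\qquad S_r=\{\pi=r\}.$$
The $Z_q$ are closed, the $U_p$ are open, and the $S_r$ stratify $X^I$.

Let $T$ be the finite poset of pairs $(p,q)$ with $p\le q$, with an arrow
$$(p,q)\to(p',q')\quad\text{if and only if}\quad p\le p'\le q'\le q.$$
This is the category $\mathrm{Tw}(I)$ of [L].

### The four categories

| Category | Definition | Value at $(p,q)$ | Transition functors |
|---|---|---|---|
| $C_{X^I}$ | $\operatorname{colim}_T F$ | $C^{\otimes p}\otimes\mathrm{Shv}(Z_q)$ | $m\otimes i_*$ |
| $C_{X^I,co}$ | $\lim_{T^{op}}G$ | $C^{\otimes p}\otimes\mathrm{Shv}(Z_q)$ | $\mathrm{com}\otimes i^!$ |
| $\bar C_{X^I}$ | $\lim_{T^{op}}\bar G$ | $C^{\otimes q}\otimes\mathrm{Shv}(U_p)$ | $m\otimes j^!$ |
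| $\bar C_{X^I,co}$ | $\operatorname{colim}_T\bar F$ | $C^{\otimes q}\otimes\mathrm{Shv}(U_p)$ | $\mathrm{com}\otimes j_*$ |

### The comparison functors

For a morphism $f\colon\operatorname{colim}M_s\to\lim N_t$ in $\mathcal K$, we call the composites
$$f_{ts}=\mathrm{pr}_t\circ f\circ\mathrm{ins}_s\colon M_s\to N_t$$
the *entries* of $f$. Here $\mathrm{ins}_s$ and $\mathrm{pr}_t$ are the structure functors.

The canonical functors
$$\zeta_I\colon C_{X^I}\to\bar C_{X^I},\qquad \zeta^{co}_I\colon\bar C_{X^I,co}\to C_{X^I,co}$$
are defined as follows [L, 4.1.10, 5.1.7]. Let $s=(p,q)$ and $t=(p',q')$, and consider $Z_q\xrightarrow{i}X^I\xleftarrow{j}U_{p'}$. If $q\le p'$, the entries are
$$\zeta_{ts}=m\otimes j^!i_*\colon F(s)\to\bar G(t),\qquad \zeta^{co}_{st}=\mathrm{com}\otimes i^!j_*\colon\bar F(t)\to G(s).$$
Otherwise $Z_q\cap U_{p'}$ is empty and both entries are zero. In either case
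$$\zeta_{ts}\dashv\zeta^{co}_{st}.\tag{1}$$

A sheaf of categories on $\mathrm{Ran}=\operatorname{colim}_I X^I$ is a family of $\mathrm{Shv}(X^I)$-modules compatible with restriction to diagonals. As $I$ varies, the rows of the table define $\mathrm{Fact}(C)$, $\mathrm{Fact}^{co}(C)$, $\overline{\mathrm{Fact}}(C)$ and $\overline{\mathrm{Fact}}^{co}(C)$. The $\zeta_I$ and $\zeta_I^{co}$ define $\zeta$ and $\zeta^{co}$. So it suffices to prove the theorem for each fixed $I$. The routine checks implicit in these definitions are recalled in the appendix.

## 3. The proof

### Adjoints

**Lemma 1.** *Let $f\colon\operatorname{colim}M_s\to\lim N_t$ be a morphism in $\mathcal K$, where both diagrams are indexed by finite posets. If all entries of $f$ have right adjoints, so does $f$. The same holds for left adjoints.*

*Proof.* We first prove the following claim.

> Let $N=\lim N_t$ be a limit over a finite poset, and let $h\colon M\to N$. If every $h_t=\mathrm{pr}_t\,h$ has a right adjoint $h_t^R$, then $h$ has a right adjoint.

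For $x\colon D\to M$ and $y\colon D\to N$, the spaces of 2-morphisms satisfy
$$\mathrm{Map}(hx,y)\simeq\lim_t\mathrm{Map}(h_tx,\mathrm{pr}_t\,y)\simeq\lim_t\mathrm{Map}(x,h_t^R\,\mathrm{pr}_t\,y).\tag{2}$$
This is natural in $x$ and $y$ and compatible with precomposition in $D$.

Take first $D=N$ and $y=\mathrm{id}$. By the Yoneda lemma, the $h_t^R\,\mathrm{pr}_t$ form a diagram in $\mathcal K(N,M)$. Put
$$g=\lim_t h_t^R\,\mathrm{pr}_t\in\mathcal K(N,M),$$
and let $\varepsilon\colon hg\to\mathrm{id}$ correspond under (2) to the limit cone.

Now let $D,x,y$ be arbitrary. The limit defining $g$ is finite and precomposition with $y$ is exact, so $gy=\lim_t h_t^R\,\mathrm{pr}_t\,y$. Hence (2) says that $\varepsilon$ induces an equivalence
$$\mathrm{Map}(x,gy)\simeq\mathrm{Map}(hx,y).$$
This is the universal property of the counit of an adjunction $h\dashv g$. Explicitly, the unit $\eta$ is the preimage of $\mathrm{id}_h$ for $(x,y)=(\mathrm{id},h)$, which gives one triangle identity. The other holds because $g\varepsilon\circ\eta g$ and $\mathrm{id}_g$ both map to $\varepsilon$. This proves the claim.

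The argument works in any 2-category whose morphism categories are stable and whose composition is exact in each variable. So it also works after reversing the 2-morphisms of $\mathcal K$, its 1-morphisms, or both. Reversing 2-morphisms gives the claim for left adjoints. Reversing 1-morphisms then gives both claims for morphisms *out of a colimit* over a finite poset.

Apply the limit version to each $f\circ\mathrm{ins}_s$, and then the colimit version to $f$. ∎

### Restriction to strata

For a locally closed $S\subset X^I$, consider the 2-functor $M\mapsto M|_S=M\otimes_A\mathrm{Shv}(S)$ from $\mathcal K$ to itself. We say that something holds *over $S$* if it holds after applying this functor.

**Lemma 2.**

(a) *The functor $M\mapsto M|_S$ preserves limits and colimits.*

(b) *For locally closed $Y$ we have $\mathrm{Shv}(Y)|_S\simeq\mathrm{Shv}(Y\cap S)$. If $\iota\colon Y\to Y'$ is an embedding with $Y\cap S=Y'\cap S$, then $\iota_*$ and $\iota^!$ are equivalences over $S$.*

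(c) *Suppose a morphism in $\mathcal K$ has a left or right adjoint and is an equivalence over every stratum $S_r$. Then it is an equivalence.*

*Proof.* (a) Since $\mathrm{Shv}(S)$ is a retract of $A$, the functor is a retract of the identity functor.

(b) Both categories are retracts of $\mathrm{Shv}(S)$, and by base change they have the same projector. For the second statement, $\iota^!\iota_*$ is the identity. On $\mathrm{Shv}(Y')$, the functor $\iota_*\iota^!$ is the action of $e_Y$, and the identity is the action of $e_{Y'}$. By base change, $e_Y$ and $e_{Y'}$ have the same restriction to $S$.

(c) The open–closed triangles give $\omega_{X^I}$ a finite filtration with quotients $e_{S_r}$. So an object $x$ of an $A$-module $M$ has a finite filtration with quotients $e_{S_r}\otimes x$. The functor $e_{S_r}\otimes-$ factors through $M\to M|_{S_r}$. Hence $x=0$ if its restriction to every stratum is zero.

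The given adjunction restricts to an adjunction over each $S_r$. There one of its functors is an equivalence, so the unit and counit are invertible. Their cones therefore vanish on every stratum, and so they vanish. ∎

**Lemma 3.** *Let $r\in P$. Over $S_r$, the functors $\mathrm{ins}_{(r,r)}$ for $F$ and $\bar F$, and the functors $\mathrm{pr}_{(r,r)}$ for $G$ and $\bar G$, are equivalences.*

*Proof.* By Lemma 2(a) we may restrict the diagrams to $S_r$ term by term. Lemma 2(b) computes the resulting terms and arrows.

For $F$, consider the subposet $T'=\{(p,r):p\le r\}$, and fix $(p,q)\in T$.

- If $q\not\le r$, no element of $T'$ maps to $(p,q)$. Also $Z_q\cap S_r$ is empty, so $F(p,q)|_{S_r}=0$.
- If $q\le r$, then $(p,r)$ is terminal among the elements of $T'$ mapping to $(p,q)$. Also $S_r\subset Z_r\subset Z_q$, so $\mathrm{id}\otimes i_*\colon F(p,r)\to F(p,q)$ is an equivalence over $S_r$.

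Thus $F|_{S_r}$ is the left Kan extension of its restriction to $T'$. Its colimit is therefore its value at the terminal object $(r,r)$ of $T'$.

For $\bar F$, use $T''=\{(r,q):r\le q\}$, which also has terminal object $(r,r)$.

- If $r\not\le p$, no element of $T''$ maps to $(p,q)$, and $\bar F(p,q)|_{S_r}=0$.
- If $r\le p$, then $(r,q)$ is terminal among the elements of $T''$ mapping to $(p,q)$. Also $S_r\subset U_r\subset U_p$, so $\mathrm{id}\otimes j_*\colon\bar F(r,q)\to\bar F(p,q)$ is an equivalence over $S_r$.

We conclude as before. The same two arguments apply to $G$ and $\bar G$, viewed as functors $T\to\mathcal K^{op}$, with $i^!$ and $j^!$ in place of $i_*$ and $j_*$. ∎

### Proof of the theorem

By (1) and Lemma 1, $\zeta_I$ has a right adjoint and $\zeta_I^{co}$ has a left adjoint.

By Lemma 3, over $S_r$ these two functors are identified with their entries at $s=t=(r,r)$. These entries are $\mathrm{id}\otimes j^!i_*$ and $\mathrm{id}\otimes i^!j_*$, for $Z_r\xrightarrow{i}X^I\xleftarrow{j}U_r$. Both $Z_r$ and $U_r$ contain $S_r$, so by Lemma 2(b) both entries are equivalences over $S_r$. By Lemma 2(c), $\zeta_I$ and $\zeta^{co}_I$ are equivalences.

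The middle equivalence is the standard one. The diagram $G$ is obtained from $F$ by passing to right adjoints. In this situation the projections $\lim G\to G(s)$ have left adjoints in $\mathrm{DGCat}$, and these exhibit $\lim G$ as the colimit of $F$ in $\mathrm{DGCat}$ [DG, Proposition 1.7.5].

These left adjoints are $A$-linear if and only if the projections commute with the right adjoints of the functors $a\otimes-$, for $a\in A$. The transition functors of $G$ commute with those right adjoints, because the transition functors of $F$ are $A$-linear. So the projections do too. Since colimits of $A$-modules are computed in $\mathrm{DGCat}$, we get $C_{X^I,co}\simeq C_{X^I}$ in $\mathcal K$. ∎

The proof of Lemma 1 also gives the inverses. Each is assembled from the entries of the other functor:
$$\zeta_I^{-1}\simeq\operatorname*{colim}_s\,\lim_t\ \mathrm{ins}_s\,\zeta^{co}_{st}\,\mathrm{pr}_t,\qquad (\zeta^{co}_I)^{-1}\simeq\lim_t\,\operatorname*{colim}_s\ \mathrm{ins}_t\,\zeta_{ts}\,\mathrm{pr}_s.$$

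## 4. The Raskin–Lysenko lemma as a consequence

**Corollary.** *For $C$ as in the theorem and any $A$-module $D$, the canonical functor*
$$\bar C_{X^I}\otimes_AD\to\lim_{T^{op}}(\bar G\otimes_AD)$$
*is an equivalence. If $C$ is dualizable in $\mathrm{DGCat}$, then $\bar C_{X^I}$ is a dualizable $A$-module.*

*Proof.* Precompose with the equivalence $\zeta_I\otimes_AD$. This gives a functor $\operatorname{colim}(F\otimes_AD)\to\lim(\bar G\otimes_AD)$ with entries $\zeta_{ts}\otimes_AD$. Tensoring with $D$ preserves adjunctions, zero modules and equivalences, and it commutes with restriction to strata. So Lemma 3 and the proof for $\zeta_I$ apply unchanged, and this functor is an equivalence.

If $C$ is dualizable, then so is each $\bar G(p,q)$, being a retract of $C^{\otimes q}\otimes A$. Put $E=\operatorname{colim}_T\bar G^\vee$. The first statement then reads $\mathcal K(E,A)\otimes_AD\simeq\mathcal K(E,D)$ for all $D$. So $E$ is dualizable, with dual $\mathcal K(E,A)=\bar C_{X^I}$. ∎

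## Appendix. The checks implicit in the definitions

These checks belong to the construction of the objects in the theorem and are essentially those of [L]. We include them so that no lemma of [L] has to be quoted.

**The entries define functors.** A morphism $\operatorname{colim}F\to\lim\bar G$ is a point of $\lim_{s,t}\mathrm{Map}(F(s),\bar G(t))$. Let $W\subset T\times T$ consist of the pairs $s=(p,q)$, $t=(p',q')$ with $q\le p'$. No arrow of $T\times T$ leaves $W$. Outside $W$ the mapping space is contractible, since $e_{Z_q}$ acts as the identity on $F(s)$ and as zero on $\bar G(t)$. So the limit may be computed on $W$, where $m\otimes j^!i_*$ is functorial in $(s,t)$. The same argument defines $\zeta^{co}_I$.

**Restriction to diagonals.** A surjection $I\to I'$ determines $a\in P$, with $X^{I'}=Z_a$ and $\mathrm{Tw}(I')=\{(p,q):a\le p\}\subset T$. By Lemma 2 we may restrict the diagrams to $Z_a$ term by term.

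- The diagram $\bar F|_{Z_a}$ vanishes outside $\mathrm{Tw}(I')$, and no arrow leaves $\mathrm{Tw}(I')$. So it is left Kan extended from $\mathrm{Tw}(I')$.
- The diagram $F|_{Z_a}$ is left Kan extended from $\{(p,q):a\le q\}$. Indeed, $(p,q\vee a)$ is terminal among the elements of this subposet mapping to $(p,q)$, and $Z_q\cap Z_a=Z_{q\vee a}$. Moreover $\mathrm{Tw}(I')$ is cofinal in this subposet, because the inclusion has the left adjoint $(p,q)\mapsto(p\vee a,q)$.

In both cases the colimit may be computed on $\mathrm{Tw}(I')$, where the diagram is the one attached to $I'$. The same holds for the limits of $G$ and $\bar G$. By base change, the systems of entries for $I$ restrict to those for $I'$. All these identifications are induced by the inclusions $\mathrm{Tw}(I')\subset\mathrm{Tw}(I)$ and $X^{I'}\subset X^I$. They are therefore compatible with composition of surjections and with passage to adjoints.

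**Global sections.** In [L], $\mathrm{Fact}^{co}(C)$ is introduced as the limit of $C^{\otimes J}\otimes\mathrm{Shv}(X^K)$ over all surjections $J\to K$. This agrees with $\lim_I C_{X^I,co}$. Indeed, the latter is the limit over all diagrams $I\to J\to K$. Forgetting $I$ is a fibration whose fibres are contractible, because the category of surjections onto $J$ has a terminal object. So, by taking global sections, the theorem also holds with all four categories regarded as $\mathrm{Shv}(\mathrm{Ran})$-modules.

## References

[CDW] M. Christ, T. Dyckerhoff, T. Walde, *Lax additivity*, arXiv:2402.12251.

[DG] V. Drinfeld, D. Gaitsgory, *Compact generation of the category of D-modules on the stack of G-bundles on a curve*, Camb. J. Math. 3 (2015); arXiv:1112.2402.

[GL] D. Gaitsgory, S. Lysenko, *Parameters and duality for the metaplectic geometric Langlands theory*, Selecta Math. 24 (2018), 227–301; corrected version arXiv:1608.00284v7.

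[GR] D. Gaitsgory, N. Rozenblyum, *A Study in Derived Algebraic Geometry*, Vol. I, American Mathematical Society, 2017.

[HY] A. Horev, L. Yanovski, *On conjugates and adjoint descent*, Topology Appl. 232 (2017); arXiv:1705.04933.

[L] S. Lysenko, *Note on factorization categories*, arXiv:2404.11561, version dated 9 November 2026.

[R] S. Raskin, *Chiral principal series categories I: finite dimensional calculations*, Adv. Math. 388 (2021), 107856.
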